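\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\renewcommand{\H}{\mathbb H}
\newcommand{\BB}{\mathbb B}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\vt}{\vartheta}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\newcommand{\pmat}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
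\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{Quantum Modular False-Indefinite Theta Functions Come from Real-Quadratic Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bringmann and Nazaroglu showed that twelve $q$-series of Lovejoy and Osburn give quantum modular forms for $\Gamma_0(2)$ on the rationals with even denominator. These series are false-indefinite theta functions of rank two. We determine all quantum modular functions in this class, for arbitrary lattices and arbitrary real cones. Up to constants, they are exactly the linear combinations of series counting ideals in real-quadratic fields. Each of them is quantum modular on all of $\Q$ for the full modular group, while every other function in the class fails even a very weak form of quantum modularity.
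\end{abstract}

\maketitle

\section{Introduction and statement of results}

With $(a;q)_n:=\prod_{j=0}^{n-1}(1-aq^j)$, Ramanujan's series
\begin{equation*}
\sigma(q):=\sum_{n\ge0}\frac{q^{\frac{n(n+1)}2}}{(-q;q)_n}
=\sum_{\substack{n\ge0\\ |j|\le n}}(-1)^{n+j}\left(1-q^{2n+1}\right)q^{\frac{n(3n+1)}2-j^2}
\end{equation*}
has three striking features. Andrews, Dyson, and Hickerson \cite{ADH}, who found the second expression, deduced from it that the coefficients are governed by the field $\Q(\sqrt6)$. Cohen \cite{Co} recognized these coefficients as those of a Maass form. Zagier \cite{Za} then showed that the radial limits of $\sigma$ give a \emph{quantum modular form}, a function on the rationals whose failure to be modular is analytically well behaved. Further examples appear in \cite{BLR,LNR}.

Lovejoy and Osburn \cite{LO} found twelve double sums $L_1,\dots,L_{12}$, beginning with
\begin{equation*}
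L_1(q):=\sum_{1\le k\le n}\frac{(-1)^{n+k}(q;q)_{n-1}\,q^{\frac{n(n+1)}2+\frac{k(k+1)}2}}{\left(1-q^{2k-1}\right)(q;q)_{n-k}(q;q)_{k-1}},
\end{equation*}
that count ideals in $\Q(\sqrt2)$, $\Q(\sqrt3)$, and $\Q(\sqrt6)$. Bringmann and Nazaroglu \cite[Theorem 1.1]{BN} proved that, after normalization, their radial limits (or finite parts) at the rationals with even denominator form three vector-valued quantum modular forms for $\Gamma_0(2)$. They write the $L_i$ as false-indefinite theta functions and check that the shadows of the associated mock Maass theta functions of Zwegers \cite{Zw} cancel. The same cancellation underlies the work of Bringmann, Craig, and Nazaroglu \cite{BCN}, who treat the full $\SL_2(\Z)$-orbit of $\sigma$. These results give a sufficient condition for quantum modularity. Here we show that the condition is also necessary, and that it forces all three features of $\sigma$ to occur together.

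Let $L$ be an even lattice of signature $(1,1)$ with quadratic form $Q$, bilinear form $B$, and dual $L'$. Choose real coordinates with $Q(v)=v_1^2-v_2^2$, and put
\begin{equation*}
p_t(v):=v_1\cosh t-v_2\sinh t,\qquad m_t(v):=v_2\cosh t-v_1\sinh t,
\end{equation*}
so that $Q=p_t^2-m_t^2$. Let $t_1<t_2$ be real and let $f:L'/L\to\C$ be even. We write $e(x):=e^{2\pi ix}$ and $q:=e(\tau)$ for $\tau=\tau_1+i\tau_2\in\H$. The \emph{false-indefinite theta functions} of \cite[Section 3]{BN} are
\begin{equation}\label{eq:theta}
\vt_f(\tau):=-\frac{t_2-t_1}{\pi}f(0)+\frac12\sum_{v\in L'\setminus\{0\}}f(v)\big(1-\sgn(m_{t_1}(v))\sgn(m_{t_2}(v))\big)q^{Q(v)}.
\end{equation}
An odd $f$ would contribute nothing, so evenness is no restriction. The lines $m_{t_1}=0$ and $m_{t_2}=0$ are the \emph{walls} of the cone of summation, and a wall is \emph{rational} if it contains a nonzero vector of $L$. For $z\in\H$ and $w$ in the lower half-plane $\H^-$, the \emph{shadow} is
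\begin{equation}\label{eq:shadow}
S_f(z,w):=\left[\sum_{v\in L'}f(v)\,p_t(v)m_t(v)\,e\!\left(zp_t(v)^2-wm_t(v)^2\right)\right]_{t=t_1}^{t=t_2}.
\end{equation}
We also allow finite sums of functions \eqref{eq:theta} with different $L,t_1,t_2$. In that case $f$ denotes the tuple of coefficient functions, and each object attached to $f$ is the sum of those attached to its entries.

We say that $\vt$ has \emph{finite part} $\vt(x)$ at $x\in\Q$ if, for some $\gamma(x)\in\C$,
\begin{equation}\label{eq:fp}
\vt(\tau)=\frac{i\gamma(x)}{\pi(\tau-x)}+\vt(x)+o(1)\qquad\text{as }\tau\to x\text{ non-tangentially}.
\end{equation}

Quantum modularity has no single definition, so we prove the converse under a deliberately weak one. Put $\hgt(\tau):=\tau_2^{-1/2}$ for $\tau\in\H$, and let $\hgt(x)$ be the denominator of $x\in\Q$. In both cases $\hgt(M\tau)=|c\tau+d|\hgt(\tau)$ for $M=\pmat{a&b\\c&d}\in\SL_2(\Z)$. A function is \emph{negligible} on an open set $I\subset\R$ if it is $o(\hgt(\tau)^{1/2})$ as $\hgt(\tau)\to\infty$, uniformly for $\tau_1$ in compact subsets of $I$.

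\begin{defn}\label{def:weak}
Let $\Gamma\subset\SL_2(\Z)$ have finite index, and let $\cX$ be either $\H$ or the set of rational numbers in one $\Gamma$-orbit of $\mathbb P^1(\Q)$. A function on $\cX$ is \emph{weakly quantum modular} if it is a component of a function $F:\cX\to\C^n$ with the following property. For some $k\in\R$, some $M=\pmat{a&b\\c&d}\in\Gamma$ of infinite order with $c\ne0$, and some matrices $\Psi_+,\Psi_-$, the function
\begin{equation*}
(c\tau+d)^{-k}F(M\tau)-\Psi_{\sgn(c\tau_1+d)}F(\tau)
\end{equation*}
is negligible on the complement of a finite subset of $\R$.
\end{defn}

Thus the weight, the multiplier, and the other components are arbitrary, only one matrix is tested, and the obstruction may be unbounded.

Finally, let $K$ be a real-quadratic field, $\mathfrak m$ a fractional ideal, $\mu\in K$, $\kappa\in\Q^\times$, and $E$ an infinite cyclic group of totally positive units preserving $\mu+\mathfrak m$. We call
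\begin{equation}\label{eq:rq}
\sum_{\substack{v\in(\mu+\mathfrak m)/E\\ \kappa N_{K/\Q}(v)>0}}q^{\kappa N_{K/\Q}(v)}
\end{equation}
a \emph{real-quadratic series}. Up to a constant factor and a rescaling of $\tau$, it counts the integral ideals of a ray class by their norm. Our main result is the following.

\begin{thm}\label{thm:main}
Let $\vt_f$ be any finite sum of functions \eqref{eq:theta}, with arbitrary real walls. The following are equivalent.
\begin{enumerate}
\item $\vt_f$ is weakly quantum modular on $\H$.
\item $S_f=0$. Equivalently, the completed mock Maass theta function \eqref{eq:completion} is a Maass form with eigenvalue $\frac14$.
\item Up to an additive constant, $\vt_f$ is a linear combination of real-quadratic series.
\item $\vt_f$ has a finite part at every rational. Up to an additive constant, it is a component of a function $F:\H\cup\Q\to\C^n$ such that, for a representation $\Psi$ of $\SL_2(\Z)$ and all $M\in\SL_2(\Z)$,
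\begin{equation*}
\frac{\sgn(c\tau_1+d)}{c\tau+d}F(M\tau)-\Psi_MF(\tau)
\end{equation*}
vanishes if $c=0$, and extends holomorphically to $\C\setminus(-\frac dc+i\R)$ if $c\neq0$.
\end{enumerate}
If all walls are rational, then the finite parts always exist, and (1)--(4) are also equivalent to:
\begin{enumerate}
\item[(5)] The finite parts of $\vt_f$ are weakly quantum modular on some $\cX\subset\Q$.
\end{enumerate}
\end{thm}

Condition (2) is an elementary identity between periodic functions (Lemma \ref{lem:W}), and it is easy to test. Here is a sample.

\begin{cor}\label{cor:example}
For coprime integers $A>C>0$, the series $\sum_{n\ge1}\sum_{-n<j\le n}q^{An^2-Cj^2}$ is weakly quantum modular, on $\H$ or on some $\cX\subset\Q$, if and only if $A-C\in\{1,2\}$.
\end{cor}

For rational walls we can describe the failure exactly. The next theorem says that $\vt_f$ is quantum modular of depth at most two in the sense of Bringmann, Kaszian, and Milas \cite{BKM}. It also shows that Theorem \ref{thm:main} becomes false if $o$ is replaced by $O$ in the definition of ``negligible''. The notation $f|M$ refers to the Weil representation, which is trivial on a group $\pm\Gamma(N)$.

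\begin{thm}\label{thm:depth}
Suppose that the walls are rational. Let $M\in\SL_2(\Z)$ with $c>0$, and put $\varrho:=-\frac dc$. There are false theta functions $\wt\theta_j$ of weight $\frac12$ and holomorphic functions $\cP_j,\cH$ on $\C\setminus(\varrho+i\R)$ such that, for all $\tau\in\H\cup\Q$ with $\tau_1\ne\varrho$,
\begin{equation}\label{eq:depth}
\frac{\sgn(c\tau_1+d)}{c\tau+d}\,\vt_f(M\tau)=\vt_{f|M}(\tau)+\sum_j\wt\theta_j(\tau)\cP_j(\tau)+\cH(\tau).
\end{equation}
The sum over $j$ is locally $O(\hgt(\tau)^{1/2})$. It is empty if $S_f=0$. If $S_f\ne0$, then it is not negligible on any interval, for any $\cX$.
\end{thm}

For the series of Lovejoy and Osburn we obtain the full range of rationals. The exponents $\delta_i$ are listed in Section \ref{sec:twelve}.

\begin{thm}\label{thm:twelve}
Each $q^{-\delta_i}L_i(q)$ satisfies condition (4) of Theorem \ref{thm:main}, and the transformation laws of \cite[Propositions 4.5, 5.5, 6.5]{BN} hold for the finite parts at every $x\in\Q\setminus\{-\frac dc\}$. The radial limit of $L_i$ at a primitive $n$-th root of unity $\zeta$ is finite exactly in the following cases, and it then lies in $\Q(\zeta)$:
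\begin{center}
\begin{tabular}{ll@{\qquad}ll}
\toprule
$L_1,\dots,L_4,L_9,L_{10}$ & $2\mid n$ & $L_{11},L_{12}$ & $2\mid n$ or $3\mid n$\\
$L_5$ & $n\equiv2\pmod4$ & $L_8$ & $n\equiv2\pmod 4$ or $3\mid n$\\
$L_6$ & $4\mid n$ & $L_7$ & $4\mid n$ or $3\mid n$\\
\bottomrule
\end{tabular}
\end{center}
\end{thm}

The implication from Maass forms to quantum modular forms goes back to \cite{LZ,Za,BN}, and the Maass forms attached to \eqref{eq:rq} go back to Maass \cite{Ma}. The new content of Theorem \ref{thm:main} is that (1) and (5) imply (2), and that (2) implies (3). For cone sums with opposite signs on the two halves of the cone, Polishchuk \cite{Po} showed that a reflection condition produces exactly the span of Hecke's weight one forms. Formula \eqref{eq:depth} has positive definite counterparts in \cite{BKM,BKMN}, and Murakami \cite{Mu} gives another approach to transformation formulas for false and indefinite theta functions. We treat rank two only. For irrational walls with $S_f\neq0$ we do not decide whether finite parts can exist, which is why (5) assumes rational walls.

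To prove the theorems, we add an iterated integral of the shadow to the one-form of Lewis and Zagier \cite{LZ}. The resulting form is closed even when $S_f\ne0$, and this gives a transformation law for every cone. Mean values along horocycles then detect irrational walls, while divergent Taylor series of period functions detect rational ones. When the shadow vanishes, $\vt_f$ equals its average over all hyperbolic rotations of the cone, and this average is a combination of real-quadratic series.

Section \ref{sec:prelim} collects the facts that we need on shadows and unary theta functions. In Section \ref{sec:trans} we prove the transformation law and Theorem \ref{thm:depth}. Section \ref{sec:irr} deals with irrational walls, and Section \ref{sec:main} completes the proof of Theorem \ref{thm:main}. In Section \ref{sec:twelve} we return to $L_1,\dots,L_{12}$.

\section{Mock Maass theta functions and their shadows}\label{sec:prelim}

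Throughout, powers use the principal branch and $y:=\im z$. For $M=\pmat{a&b\\c&d}$ with $c>0$ we put $\varrho:=-\frac dc$. We often drop $t$ and $v$ from $p_t(v)$ and $m_t(v)$. Note that $\partial_tp=-m$ and $\partial_tm=-p$.

\subsection{The shadow}
Zwegers' completed mock Maass theta function is
\begin{equation}\label{eq:completion}
\wh\Theta_f(z):=\sqrt y\int_{t_1}^{t_2}\sum_{v\in L'}f(v)\,e\!\left(zp^2-\bar zm^2\right)dt .
\end{equation}
By \cite{Zw} (see \cite[Theorems 3.2 and 3.3]{BN}), the Weil representation of $L$ gives a right action $f\mapsto f|M$ of $\SL_2(\Z)$ with
\begin{equation}\label{eq:weil}
\wh\Theta_f(Mz)=\wh\Theta_{f|M}(z),\qquad \left(f|\pmat{1&1\\0&1}\right)(v)=e(Q(v))f(v).
\end{equation}
We fix $N$ such that $\pm\Gamma(N)$ acts trivially on even functions and $Q(L')\subset\frac1N\Z$. As $y\to\infty$, the function $\wh\Theta_f(z)-(t_2-t_1)f(0)\sqrt y$ and its derivatives decay exponentially.

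The first part of the next lemma is due to Zwegers. We follow the formulation of Li and Roehrig \cite{LR}.

\begin{lem}\label{lem:laplace}
With $\Delta:=-4y^2\partial_z\partial_{\bar z}$ and $c>0$, we have
\begin{align}
\left(\Delta-\tfrac14\right)\wh\Theta_f(z)&=-2\pi y^{\frac32}S_f(z,\bar z),\label{eq:laplace}\\
S_f(Mz,Mw)&=(cz+d)^{\frac32}(cw+d)^{\frac32}S_{f|M}(z,w).\label{eq:Smod}
\end{align}
Moreover, $S_f(z,\bar z)$ vanishes identically only if $S_f=0$.
\end{lem}

\begin{proof}
For $\phi:=\sqrt y\,e(zp^2-\bar zm^2)$, differentiation gives $\partial_t\phi=8\pi y\,pm\,\phi$ and $(\Delta-\frac14)\phi=-\frac14\partial_t^2\phi$. This proves \eqref{eq:laplace}, and with \eqref{eq:weil} it proves \eqref{eq:Smod} for $w=\bar z$. A holomorphic function on $\H\times\H^-$ is determined by its values on $w=\bar z$, which gives the rest.
\end{proof}

Define $f_t$ on $\R^2$ by $f_t(p_t(v),m_t(v)):=f(v)$ for $v\in L'$, and $f_t:=0$ elsewhere. Put
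\begin{equation*}
W_f(p,m):=\tfrac12\big[f_t(p,m)-f_t(p,-m)\big]_{t=t_1}^{t=t_2}.
\end{equation*}
This function is bounded, odd in each variable, and supported on finitely many lattices, and
\begin{equation}\label{eq:SW}
S_f(z,w)=\sum_{(p,m)}W_f(p,m)\,pm\,e\!\left(zp^2-wm^2\right).
\end{equation}
Grouping the lattices by their $\Q$-spans, we write $W_f=\sum_\Pi W_\Pi$. Here $\Pi$ runs over finitely many two-dimensional $\Q$-subspaces of $\R^2$ on which $p^2-m^2$ is rational, and $W_\Pi$ is a periodic function supported on a lattice in $\Pi$. We call $\Pi$ \emph{rational} if it comes from a rational wall. In this case $\Pi$ is spanned by one vector on each axis, and $p^2$ is rational on $\Pi$. Otherwise $\Pi$ meets the axes only in $0$, and we call it \emph{irrational}.

Let $\cU$ be the span of the unary theta functions $\sum_{n\equiv h\ (H)}n\,e(\kappa n^2z)$ with $h\in\Z$, $H\in\N$, $\kappa\in\Q_{>0}$. We say that $S_f$ \emph{splits} if it is a finite sum
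\begin{equation}\label{eq:split}
S_f(z,w)=\sum_j\theta_j(z)\ol{\eta_j(\bar w)},\qquad\theta_j,\eta_j\in\cU.
\end{equation}
We always take the number of terms minimal. Then the $\theta_j$ are linearly independent, and so are the $\eta_j$.

\begin{lem}\label{lem:W}
We have $S_f=0$ if and only if $W_f=0$. If $W_f(p,m)=0$ whenever $p^2\notin\Q$, then $S_f$ splits. In particular, it splits if all walls are rational.
\end{lem}

\begin{proof}
Suppose that $W_f\neq0$. Put $z=u+iy$, $w=-iy$ in \eqref{eq:SW} and let $y\to\infty$. The finitely many nonzero terms with $p,m>0$ and minimal $p^2+m^2$ dominate. They have distinct frequencies $p^2$ in $u$, so $S_f\ne0$.

For the second claim, let $\Pi$ be irrational. Then $p^2$ is rational on at most two $\Q$-lines of $\Pi$. Indeed, otherwise $p^2$ would be a rational quadratic form of rank one on $\Pi$, and its kernel would contain a nonzero vector of $\Pi$. Each other plane meets $\Pi$ in at most one line. The hypothesis therefore makes $W_\Pi$ vanish outside finitely many lines, and by periodicity $W_\Pi=0$. For rational $\Pi$, the function $W_\Pi$ is a finite sum of products of periodic functions of $p$ and of $m$. This gives \eqref{eq:split}.
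\end{proof}

\subsection{Unary theta functions and their periods}
For $\tau\in\H$ put
\begin{equation*}
\alpha_\tau(z):=\sqrt{-i(z-\tau)},\qquad\beta_\tau(w):=\sqrt{i(w-\tau)}.
\end{equation*}
The function $\beta_\tau$ is holomorphic on $\H^-$, and $\alpha_\tau$ is holomorphic on $\H$ slit vertically downwards from $\tau$. Let $c>0$, $\tau_1\ne\varrho$, and $\epsilon:=\sgn(\tau_1-\varrho)$. For $w\in\H^-$ and $z$ in the hyperbolic triangle $\mathcal T$ with vertices $\tau,\varrho,i\infty$, we have
\begin{equation}\label{eq:roots}
\alpha_{M\tau}(Mz)=\frac{\epsilon\,\alpha_\tau(z)}{\sqrt{cz+d}\sqrt{c\tau+d}},\qquad
\beta_{M\tau}(Mw)=\frac{\beta_\tau(w)}{\sqrt{cw+d}\sqrt{c\tau+d}}.
\end{equation}
Indeed, the squares agree, and $\mathcal T$ and $M\mathcal T$ meet the respective slits only at a vertex. The signs are therefore constant, and they are found by letting $z\to\varrho$ and setting $w=\bar\tau$.

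By Shimura \cite[Section 2]{Sh}, each $\theta\in\cU$ is a cusp form of weight $\frac32$ on a congruence subgroup, and $\theta^M(z):=(cz+d)^{-3/2}\theta(Mz)$ lies in $\cU$. In particular, $S_{f|M}$ splits if $S_f$ does. For $\tau\in\H\cup\Q$ define
\begin{equation*}
\wt\theta(\tau):=\int_0^\infty\frac{\theta(\tau+is)}{\sqrt s}\,ds,\qquad
\cP_{\theta,\varrho}(\tau):=\int_0^\infty\frac{\ol{\theta(\varrho+is)}}{\sqrt{s-i(\tau-\varrho)}}\,ds .
\end{equation*}
On $\H$ the function $\wt\theta$ is a false theta function, and its values on $\Q$ are its non-tangential limits. The function $\cP_{\theta,\varrho}$ is holomorphic on $\C\setminus(\varrho-i[0,\infty))$ and tends to $0$ as $\tau_1\to\infty$.

Write $\wt\theta(\tau)=-i\int_\tau^{i\infty}\theta(z)\alpha_\tau(z)^{-1}dz$ and apply \eqref{eq:roots}. This gives the well-known law
\begin{equation}\label{eq:false}
\wt\theta(M\tau)=\sqrt{c\tau+d}\left(\wt{\theta^M}(\tau)-\ol{\cP_{\theta^M,\varrho}(\bar\tau)}\right)\qquad(\tau_1>\varrho),
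\end{equation}
first on $\H$ and then on $\Q$ by taking limits. Cuspidality gives $\theta(z)\ll y^{-3/4}$. It also gives $\theta(x+is)\ll s^{-3/4}\exp(-\kappa/(\hgt(x)^2s))$ uniformly in $x\in\Q$, for some $\kappa>0$. Hence
\begin{equation}\label{eq:falsebound}
\wt\theta(\tau)\ll\hgt(\tau)^{\frac12}\qquad(\tau\in\H\cup\Q).
\end{equation}

We need two independence statements. Let $\mathcal A$ be the algebra of functions on $\H$ generated by the powers $(\tau-\varrho)^\kappa$ with $\varrho\in\Q$ and $\kappa\in\R$.

\begin{lem}\label{lem:periods}
For $0\ne\eta\in\cU$, the functions $\cP_{\eta,\varrho}$ with $\varrho\in\Q$ are linearly independent over $\mathcal A$.
\end{lem}

\begin{proof}
By modularity, $\ol{\eta(\varrho+is)}=s^{-3/2}\sum_{j\ge1}\kappa_je^{-\nu_j/s}$, where $\kappa_1\ne0$, the $\kappa_j$ grow polynomially, and $0<\nu_1<\nu_2<\cdots$ lie in an arithmetic progression. So $\cP_{\eta,\varrho}$ is smooth on $\H\cup\R$. For large $n$, its $n$-th Taylor coefficient at $\varrho$ is
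\begin{equation*}
(-i)^n\binom{-\frac12}{n}\,n!\sum_j\kappa_j\nu_j^{-n-1}.
\end{equation*}
The last sum is asymptotic to its first term, so the Taylor series $P$ diverges.

Suppose that $\phi\,\cP_{\eta,\varrho}=\psi$, where $0\neq\phi\in\mathcal A$ and $\psi$ is an $\mathcal A$-linear combination of the $\cP_{\eta,\varrho'}$ with $\varrho'\ne\varrho$. Near $\varrho$ we have finite sums $\phi=\sum_{0\le\kappa<1}(\tau-\varrho)^\kappa\phi_\kappa$ and $\psi=\sum_{0\le\kappa<1}(\tau-\varrho)^\kappa\psi_\kappa$, with $\phi_\kappa,\psi_\kappa$ meromorphic at $\varrho$. Comparing asymptotic expansions gives $\phi_\kappa P=\psi_\kappa$ for every $\kappa$. Since some $\phi_\kappa$ is nonzero, $P$ converges, a contradiction.
\end{proof}

\begin{lem}\label{lem:indep}
Let $\theta_1,\dots,\theta_n\in\cU$ be linearly independent, and let $G_1,\dots,G_n$ be holomorphic near an open interval $I$. If $\sum_jG_j\wt\theta_j$, restricted to some $\cX$, is negligible on $I$, then every $G_j$ vanishes on $I$.
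\end{lem}

\begin{proof}
Take $x_0=M\infty\in I\cap\Q$ with $c>0$. Put $\Gamma':=M^{-1}\Gamma M$, and let $\cX'$ be $\H$ or the rational points of the $\Gamma'$-orbit containing $M^{-1}\cX$. Choose a common period $H\in\N$ of the $\theta_j^M$ with $\pmat{1&H\\0&1}\in\Gamma'$. For $\tau\in\cX'$, the points $z_l:=M(\tau+lH)$ lie in $\cX$ for large $l$ and tend to $x_0$. By \eqref{eq:false},
\begin{equation*}
\hgt(z_l)^{-\frac12}\,\wt\theta_j(z_l)\longrightarrow\hgt(\tau)^{-\frac12}\,\wt{\theta_j^M}(\tau).
\end{equation*}
So for $\theta:=\sum_jG_j(x_0)\theta_j^M$, the function $\wt\theta$ vanishes on $\cX'$.

Now choose $M'=\pmat{1&0\\c'&1}\in\Gamma'$ with $c'>0$ such that $\theta^{M'}$ is a nonzero constant times $\theta$. By \eqref{eq:false}, $\cP_{\theta,-1/c'}(\bar\tau)=0$ for all $\tau\in\cX'$ with $\tau_1>0$. As $\cX'$ is $\H$ or dense in $\R$, this period function vanishes identically. Lemma \ref{lem:periods} gives $\theta=0$, so all $G_j(x_0)$ vanish.
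\end{proof}

\section{Modular transformations}\label{sec:trans}

\subsection{An integral representation}
Following \cite{LZ}, put
\begin{equation*}
R_\tau(z):=\frac{\sqrt y}{\alpha_\tau(z)\beta_\tau(\bar z)},\qquad [U,R_\tau]:=(\partial_zU)R_\tau\,dz+U(\partial_{\bar z}R_\tau)\,d\bar z .
\end{equation*}
Since $\Delta R_\tau=\frac14R_\tau$, we have $d[U,R_\tau]=\frac{R_\tau}{4y^2}(\Delta-\frac14)U\,dz\wedge d\bar z$. For $w_0\in\H^-\cup\{-i\infty\}$, it follows from \eqref{eq:laplace} that
\begin{equation*}
\omega_{f,\tau,w_0}:=\big[\wh\Theta_f,R_\tau\big]+\frac\pi2\,\frac{dz}{\alpha_\tau(z)}\int_{\bar z}^{w_0}\frac{S_f(z,w)}{\beta_\tau(w)}\,dw
\end{equation*}
is a closed one-form on the slit half-plane. Integrals to $\pm i\infty$ are taken along vertical paths.

\begin{prop}\label{prop:integral}
For $\tau\in\H$ we have $\vt_f(\tau)=-\frac2\pi\int_\tau^{i\infty}\omega_{f,\tau,-i\infty}$.
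\end{prop}

\begin{proof}
Gaussian decay allows us to integrate term by term. Fix $v\in L'$, and put $z=\tau+is$, $s':=s+2\tau_2$, and $\phi:=e^{-2\pi(sp^2+s'm^2)}$. Then $e(zp^2-\bar zm^2)=q^{Q(v)}\phi$, and a direct computation along the path gives
\begin{equation}\label{eq:termwise}
\big[\sqrt y\,e(zp^2-\bar zm^2),R_\tau\big]
=q^{Q(v)}\left(\frac12\,\partial_s\!\left(\sqrt{\frac s{s'}}\,\phi\right)-\pi\,\frac{s'p^2-sm^2}{\sqrt{ss'}}\,\phi\right)ds .
\end{equation}
For $v=0$ the integral over $s$ is $\frac12$, which produces the constant term of \eqref{eq:theta}. For $v\ne0$ the exact term integrates to zero.

Now let $v\neq0$, $X:=\operatorname{erf}(p\sqrt{2\pi s})$, and $Y:=\operatorname{erf}(m\sqrt{2\pi s'})$. Then
\begin{equation*}
\partial_t(Y\partial_sX)-\partial_s(Y\partial_tX)=-4\,\frac{s'p^2-sm^2}{\sqrt{ss'}}\,\phi .
\end{equation*}
So the two summands of $\omega_{f,\tau,-i\infty}$ contribute $-\frac12f(v)q^{Q(v)}$ times
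\begin{equation*}
\left[\int_0^\infty Y\partial_sX\,ds\right]_{t_1}^{t_2}-\lim_{s\to\infty}\int_{t_1}^{t_2}Y\partial_tX\,dt
\qquad\text{and}\qquad
\left[\int_0^\infty(\sgn(m)-Y)\,\partial_sX\,ds\right]_{t_1}^{t_2},
\end{equation*}
respectively. The sum of these two expressions is
\begin{equation*}
\big[\sgn(pm)\big]_{t_1}^{t_2}-\lim_{s\to\infty}\int_{t_1}^{t_2}Y\partial_tX\,dt .
\end{equation*}
If $Q(v)\ge0$, then $p$ has no zero, and the limit vanishes. What remains is $\sgn(m_{t_1})\sgn(m_{t_2})-1$, because $\partial_tm=-p$. If $Q(v)<0$, then $m$ has no zero, $Y\to\sgn(m)$ uniformly, and $X$ is monotone in $t$. The limit then equals $[\sgn(pm)]_{t_1}^{t_2}$, and the sum is zero. Both cases agree with \eqref{eq:theta}.
\end{proof}

\subsection{The transformation law}
For $w_0\in\H^-$ define
\begin{equation}\label{eq:E}
\begin{aligned}
\cE_f(\tau,w_0)&:=\int_\tau^{i\infty}\!\!\int_{w_0}^{-i\infty}\frac{S_f(z,w)}{\alpha_\tau(z)\beta_\tau(w)}\,dw\,dz\\
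&\phantom{:}=\sum_{(p,m)}W_f(p,m)\sgn(p)\,e\!\left(\tau p^2-w_0m^2\right)\cM\big(m;i(w_0-\tau)\big),
\end{aligned}
\end{equation}
where $\cM(m;\xi):=\frac m{\sqrt2}\int_0^\infty e^{-2\pi sm^2}(s+\xi)^{-1/2}ds$. For $\re\xi>0$ we have $|s+\xi|\ge\max(s,|\xi|)$. Hence, for $m\ne0$,
\begin{equation}\label{eq:Mbounds}
|\cM|\le\frac12,\qquad|\partial_\xi\cM|\le\frac1{4|\xi|},\qquad\big|\sqrt\xi\,\cM\big|\le\frac1{2\sqrt2\,\pi|m|},\qquad\lim_{\xi\to\infty}\sqrt\xi\,\cM=\frac1{2\sqrt2\,\pi m}.
\end{equation}

\begin{prop}\label{prop:trans}
Let $c>0$, $g:=f|M$, $r>0$, and $w_0:=\varrho-ir$. For $\tau\in\H$ with $\tau_1\ne\varrho$ we have
\begin{equation}\label{eq:trans}
\frac{\sgn(c\tau_1+d)}{c\tau+d}\big(\vt_f(M\tau)+\cE_f(M\tau,Mw_0)\big)=\vt_g(\tau)+\cE_g(\tau,w_0)+\cH_r(\tau).
\end{equation}
Here $\cH_r$ is holomorphic on $\C\setminus(\varrho+i\R)$ and bounded in the region $\tau_1-\varrho\ge\max(1,|\tau_2|)$.
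\end{prop}

\begin{proof}
We first study $\cH_r(\tau):=\frac2\pi\int_\varrho^{i\infty}\omega_{g,\tau,w_0}$. Put $\lambda:=\tau-\varrho$ and
\begin{equation*}
D_1(y):=\sqrt y\left(i\partial_z+\tfrac1{4y}\right)\wh\Theta_g(\varrho+iy),\qquad D_2(y):=\sqrt y\;\wh\Theta_g(\varrho+iy).
\end{equation*}
Then
\begin{equation}\label{eq:H}
\cH_r(\tau)=\frac2\pi\int_0^\infty\!\left(D_1(y)-\frac{D_2(y)}{2(y-i\lambda)}\right)\frac{dy}{\sqrt{y+i\lambda}\sqrt{y-i\lambda}}
+\int_0^\infty\!\!\int_y^r\frac{S_g(\varrho+iy,\varrho-iy')}{\sqrt{y+i\lambda}\sqrt{y'-i\lambda}}\,dy'dy .
\end{equation}
We have $|y\pm i\lambda|\gg y+|\lambda|$, both in the stated region and locally uniformly for $\re\lambda\ne0$.

As $y\to0$, \eqref{eq:weil} shows that $\wh\Theta_g$ is a multiple of $\sqrt y/|cz+d|$ up to exponentially small terms. On the line $z=\varrho+iy$, the operator $i\partial_z+\frac1{4y}$ annihilates this function, so $D_1$ and $D_2$ stay bounded. As $y\to\infty$, we have $D_1=\frac\kappa2$ and $D_2=\kappa y$ up to exponentially small terms, for a constant $\kappa$. These main terms contribute $\ll|\lambda|(y+|\lambda|)^{-2}$ to the integrand. So the first integral in \eqref{eq:H} has the required properties.

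For the second, termwise integration gives
\begin{equation*}
\int_r^\infty\!\!\int_r^\infty|S_g(\varrho+iy,\varrho-iy')|\frac{dy\,dy'}{\sqrt{yy'}}\le\frac12\sum_{(p,m)}|W_g(p,m)|e^{-2\pi r(p^2+m^2)}<\infty .
\end{equation*}
By \eqref{eq:Smod} and the substitution $y\mapsto\frac1{c^2y}$ in both variables, the same estimate for $f$ shows that $S_g(\varrho+iy,\varrho-iy')$ is integrable on $(0,r)^2$. This proves the claims about $\cH_r$.

By Proposition \ref{prop:integral}, $\vt_f(\tau)+\cE_f(\tau,w_0)=-\frac2\pi\int_\tau^{i\infty}\omega_{f,\tau,w_0}$. By \eqref{eq:weil}, \eqref{eq:Smod}, and \eqref{eq:roots}, on the triangle $\mathcal T$ we have
\begin{equation*}
M^*\omega_{f,M\tau,Mw_0}=\epsilon\,(c\tau+d)\,\omega_{g,\tau,w_0}.
\end{equation*}
So the left side of \eqref{eq:trans} is $-\frac2\pi\int_\tau^\varrho\omega_{g,\tau,w_0}$, taken along the geodesic. It remains to justify $\int_\tau^\varrho=\int_\tau^{i\infty}-\int_\varrho^{i\infty}$, and we do so by truncating $\mathcal T$ at its vertices.

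A small arc around $\tau$ contributes $o(1)$, as the singularity is $O(|z-\tau|^{-1/2})$. On a bounded horizontal segment at height $y$, the form $[\wh\Theta_g,R_\tau]$ is $O(y^{-1})$. The inner integral in $\omega_{g,\tau,w_0}$ is there
\begin{equation*}
\ll\sum_{(p,m)}|W_g(p,m)|\,|p|\,(1+|m|)\,e^{-2\pi(yp^2+rm^2)},
\end{equation*}
which tends to $0$ by dominated convergence. The vertex $\varrho$ is treated in the same way after applying $M$.
\end{proof}

\begin{cor}\label{cor:split}
If $S_{f|M}(z,w)=\sum_j\theta_j(z)\ol{\eta_j(\bar w)}$ splits, then \eqref{eq:depth} holds on $\H$, with $\cP_j=\cP_{\eta_j,\varrho}$ and $\cH$ holomorphic on $\C\setminus(\varrho+i\R)$.
\end{cor}

\begin{proof}
Let $r\to0$ in \eqref{eq:trans}. Since $Mw_0=\frac ac-\frac i{c^2r}$, the term $\cE_f(M\tau,Mw_0)$ tends to $0$ by \eqref{eq:E}. Also $\cE_g(\tau,w_0)\to\sum_j\wt\theta_j(\tau)\cP_{\eta_j,\varrho}(\tau)$. As the $\theta_j$ and $\eta_j$ are cusp forms, $\cH_r$ converges locally uniformly by \eqref{eq:H}.
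\end{proof}

\subsection{Finite parts}
Let $\BB_1,\BB_2$ be the periodic Bernoulli functions, with $\BB_1(0):=0$. The next formula is of the type introduced by Shintani \cite{Sn}.

\begin{prop}\label{prop:fp}
Consider one function \eqref{eq:theta} with rational walls, and let $x\in\Q$ have denominator $n$. Choose $u_1,u_2\in nL$ on the two walls with positive first coordinates, and write $v=\xi_1u_1+\xi_2u_2$. Then \eqref{eq:fp} holds, where $\gamma(x)$ is $(t_2-t_1)|L'/L|^{1/2}$ times the mean value of $f(v)e(xQ(v))$ on $L'$, and
\begin{multline}\label{eq:fpformula}
\vt_f(x)=-\left(\frac{t_2-t_1}\pi+\frac12\right)f(0)\\
+2\sum_{v\in L'/(\Z u_1+\Z u_2)}f(v)e(xQ(v))\left(\BB_1(\xi_1)\BB_1(\xi_2)+\frac{B(u_1,u_2)}4\left(\frac{\BB_2(\xi_1)}{Q(u_2)}+\frac{\BB_2(\xi_2)}{Q(u_1)}\right)\right).
\end{multline}
\end{prop}

\begin{proof}
Write $\tau=x+i\varepsilon^2e^{i\phi}$ with $|\phi|\le\phi_0<\frac\pi2$, and put $G(\xi_1,\xi_2):=\exp(-2\pi e^{i\phi}Q(v))$. This function and its derivatives decay rapidly on the closed quadrant, uniformly in $\phi$. We have
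\begin{equation*}
\vt_f(\tau)+\left(\frac{t_2-t_1}\pi+\frac12\right)f(0)=2\sideset{}{^*}\sum_{\substack{v\in L'\\ \xi_1,\xi_2\ge0}}f(v)e(xQ(v))\,G(\varepsilon\xi_1,\varepsilon\xi_2),
\end{equation*}
where $*$ gives a factor $\frac12$ for each vanishing coordinate. The weight $f(v)e(xQ(v))$ is periodic under $u_1$ and $u_2$. On each coset we apply, in both variables, the Euler--Maclaurin formula
\begin{equation*}
\sideset{}{^*}\sum_{0\le l\in\xi+\Z}h(\varepsilon l)=\frac1\varepsilon\int_0^\infty h(s)\,ds-\BB_1(\xi)h(0)-\frac\varepsilon2\BB_2(\xi)h'(0)+O(\varepsilon^2).
\end{equation*}
The total error is $O(\varepsilon)$.

The term of order $\varepsilon^{-2}$ gives the pole. Indeed, $e((\tau-x)Q)$ has integral $\frac{i(t_2-t_1)}{2\pi(\tau-x)}$ over the double cone, and $L'$ has covolume $\frac12|L'/L|^{-1/2}$. The terms of order $\varepsilon^{-1}$ cancel, since the weight is even and $\BB_1$ is odd. The constant term follows from $\int_0^\infty\partial_1G(0,s)\,ds=-\frac{B(u_1,u_2)}{2Q(u_2)}$ and the symmetric formula.
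\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:depth}]
On $\H$ the identity follows from Lemma \ref{lem:W} and Corollary \ref{cor:split}. Let $\tau\to x\in\Q\setminus\{\varrho\}$ vertically. Since $M\tau-Mx=\frac{\tau-x}{(c\tau+d)(cx+d)}$, Proposition \ref{prop:fp} gives
\begin{equation}\label{eq:nomix}
\frac{\vt_f(M\tau)}{c\tau+d}=\frac{i\gamma(Mx)(cx+d)}{\pi(\tau-x)}+\frac{\vt_f(Mx)}{cx+d}+o(1).
\end{equation}
Comparing constant terms proves \eqref{eq:depth} at $x$. The upper bound is \eqref{eq:falsebound}. By \eqref{eq:Smod}, $S_{f|M}=0$ if and only if $S_f=0$. The last claim therefore follows from Lemma \ref{lem:indep}, since no $\cP_{\eta_j,\varrho}$ vanishes identically by Lemma \ref{lem:periods}.
\end{proof}

\section{Irrational walls}\label{sec:irr}

We first extract from Definition \ref{def:weak} relations that involve $\vt_f$ alone.

\begin{lem}\label{lem:relations}
Suppose that $\vt_f$ is weakly quantum modular on $\cX$. Then there are matrices $M_l\in\pm\Gamma(N)$ with $c_l>0$ and distinct $\varrho_l=-\frac{d_l}{c_l}$, and an interval $I$ to the right of all $\varrho_l$, with the following property. For two nonzero vectors $(C_l)$ with disjoint supports, the function
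\begin{equation}\label{eq:relation}
\sum_l\phi_l(\tau)\frac{\vt_f(M_l\tau)}{c_l\tau+d_l},\qquad\text{where}\quad\phi_l(\tau):=C_l(c_l\tau+d_l)^{1-k},
\end{equation}
is negligible on $I$.
\end{lem}

\begin{proof}
Let $F,n,M$ be as in Definition \ref{def:weak}. As $M$ has infinite order and $c\ne0$, no nontrivial power of $M$ fixes $\infty$. Take $2n+2$ distinct positive powers of $M$ in $\Gamma(N)$, and change signs so that $c_l>0$. The points $\varrho_l=M_l^{-1}\infty$ are then distinct. Negligibility away from a finite set is preserved under composition with $M$, so we may iterate the defining relation. On an interval far enough to the right, each $(c_l\tau+d_l)^{-k}\vt_f(M_l\tau)$ is thus a constant linear combination of the components of $F$, up to a negligible function. Any $n+1$ of these combinations are linearly dependent.
\end{proof}

We now recover the irrational part of the shadow from the behavior of $\vt_f$ along a horocycle. The idea is that of Hardy's study of $\sum r_2(n)e^{-s\sqrt n}$ in the circle problem \cite{Ha}. Fix an irrational $\nu>0$. For $0<\delta<1$, put $\sigma:=-\nu+i\delta$ and
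\begin{equation*}
\langle G\rangle_\delta:=2\pi\delta\int_{u_0}^\infty G(u+i)\,e(\sigma(u+i))\,du ,
\end{equation*}
where $u_0$ is large. Its choice does not affect limits as $\delta\to0$. If $G(\tau)e(-\nu\tau)$ has a limit as $\tau=u+i\to\infty$, then $\langle G\rangle_\delta$ has the same limit.

\begin{prop}\label{prop:mean}
Let $c>0$ and $J_M(\tau):=\vt_f(M\tau)/(c\tau+d)$. Then $J_M(u+i)$ is bounded as $u\to\infty$, and
\begin{equation}\label{eq:mean}
\lim_{\delta\to0}\big\langle\sqrt\tau\,J_M\big\rangle_\delta=\frac{e^{\frac{\pi i}4}}{\sqrt2\,\pi}\sum_mW_{f|M}(\sqrt\nu,m)\frac{e(-\varrho m^2)}m .
\end{equation}
\end{prop}

The sum is finite, because only irrational planes contribute and $p$ is injective on each of them.

\begin{proof}
We use \eqref{eq:trans} with a fixed $r>0$. Put $\lambda:=\tau-\varrho$ and $r':=\frac1{c^2r}$. Then $M\tau=\frac ac-\frac1{c^2\lambda}$ and $Mw_0=\frac ac-ir'$. On $\im\lambda=1$, counting lattice points gives
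\begin{equation*}
\sum_{W_f(p,m)\ne0}\left|e\!\left(-\tfrac{p^2}{c^2\lambda}\right)\right|e^{-2\pi r'm^2}\ll|\lambda| .
\end{equation*}
Hence \eqref{eq:E} and \eqref{eq:Mbounds} give $\cE_f(M\tau,Mw_0)=O(|\lambda|)$. Replacing $\cM(m;r'+\frac i{c^2\lambda})$ by $\cM(m;r')$, they also give
\begin{equation}\label{eq:P}
\cE_f(M\tau,Mw_0)=P(\lambda)+O(1),\qquad P(\lambda):=\sum_{(p,m)}\kappa_{p,m}\,e\!\left(-\tfrac{p^2}{c^2\lambda}\right),
\end{equation}
with constants satisfying $|\kappa_{p,m}|\le|W_f(p,m)|e^{-2\pi r'm^2}$. The right side of \eqref{eq:trans} is bounded on the half-line, so $J_M$ is bounded. We may therefore replace $\sqrt\tau$ by $\sqrt\lambda$ in \eqref{eq:mean}.

\emph{The right side of \eqref{eq:trans}.} Suppose that $|h|\le1$ and $|h'|\le1/u$ on the half-line, and that $\nu'\neq\nu$ is real. Integration by parts gives
\begin{equation}\label{eq:parts}
\big\langle\sqrt\lambda\,e(\nu'\tau)h\big\rangle_\delta\ll\frac{e^{-2\pi\nu'}\sqrt\delta}{|\nu'-\nu|}.
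\end{equation}
So $\vt_g$, whose exponents lie in $\frac1N\Z$, contributes nothing in the limit. Neither does $\cH_r$, since Cauchy's estimate gives $\cH_r'\ll1/u$. By \eqref{eq:Mbounds}, the same holds for the sum of the terms of $\cE_g(\tau,w_0)$ with $|p^2-\nu|\ge1$.

In the remaining terms $p$ is bounded, so $|m|$ is bounded away from zero. Hence $\sqrt\lambda\,\cM(m;r-i\lambda)$ is uniformly bounded, and it tends to $e^{\pi i/4}/(2\sqrt2\pi m)$. By \eqref{eq:parts} and dominated convergence, only the terms with $p=\pm\sqrt\nu$ survive. They give the right side of \eqref{eq:mean} with $w_0$ in place of $\varrho$. Since $w_0\to\varrho$ as $r\to0$, it remains by \eqref{eq:P} to show that
\begin{equation}\label{eq:small}
\lim_{r\to0}\ \limsup_{\delta\to0}\ \big|\big\langle\lambda^{-\frac12}P(\lambda)\big\rangle_\delta\big|=0 .
\end{equation}

\emph{Proof of \eqref{eq:small}.} Add to the path in $\lambda$ the segment from $0$ to its starting point. As $P$ is bounded there, this changes the mean by $O(\delta)$. Along the extended path,
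\begin{equation*}
\int\lambda^{-\frac12}\,e\!\left(-\frac{p^2}{c^2\lambda}+\sigma\lambda\right)d\lambda=\frac{e^{\frac{\pi i}4}}{\sqrt{2\sigma}}\exp\!\left(-\frac{4\pi|p|\sqrt\sigma}c\right).
\end{equation*}
For $\sigma$ in the first quadrant this is the classical integral over the imaginary axis, and both sides are holomorphic for $\im\sigma>0$. Since $\re\sqrt\sigma\sim\delta/(2\sqrt\nu)$, the mean is
\begin{equation*}
\ll\delta\sum_{W_f(p,m)\ne0}e^{-2\pi r'm^2-\kappa\delta|p|}+o(1),
\end{equation*}
where $\kappa>0$ and the implied constant do not depend on $r$.

We estimate this sum on each supporting lattice. In a rational plane the nonzero values of $|m|$ are at least some $m_0>0$, so the upper limit as $\delta\to0$ is $O(e^{-\pi r'm_0^2})$ for $r'\ge1$. In an irrational plane no nonzero lattice point has $m=0$. Hence, in any strip in which $m$ varies by at most $r'^{-1/2}$, the $p$-coordinates of lattice points are separated by an amount $D(r')$ that tends to infinity with $r'$. Summing over such strips bounds the upper limit by $O(1/D(r'))$. This proves \eqref{eq:small}.
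\end{proof}

\begin{prop}\label{prop:splits}
If $\vt_f$ is weakly quantum modular on $\H$, then $S_f$ splits.
\end{prop}

\begin{proof}
Take one relation \eqref{eq:relation}. Let $M_0\in\pm\Gamma(N)$ have $c_0>0$ and $x_0:=M_0\infty\in I$. Such points $x_0$ are dense in $I$. The matrix $M_lM_0$ fixes $f$, and its lower left entry is $c_l':=c_0(c_lx_0+d_l)>0$. The rationals $\varrho_l':=(M_lM_0)^{-1}\infty=M_0^{-1}\varrho_l$ are distinct, with denominators $c_l'$.

Evaluate \eqref{eq:relation} at $M_0\tau$ with $\tau=u+i$, and divide by $c_0\tau+d_0$. We have $\hgt(M_0\tau)\asymp u$ and $\phi_l(M_0\tau)=\phi_l(x_0)+O(1/u)$, and each $J_{M_lM_0}$ is bounded. Therefore
\begin{equation*}
\sum_l\phi_l(x_0)J_{M_lM_0}(u+i)=o\big(u^{-\frac12}\big).
\end{equation*}
By Proposition \ref{prop:mean}, for every irrational $\nu>0$,
\begin{equation}\label{eq:T}
\sum_l\phi_l(x_0)\,e(-\varrho_l'\nu)\,T_\nu(\varrho_l')=0,\qquad\text{where}\quad T_\nu(s):=\sum_{m>0}\frac{W_f(\sqrt\nu,m)}m\,e\!\left(s(\nu-m^2)\right).
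\end{equation}
Here $\nu-m^2\in\frac1N\Z$, so $T_\nu$ is a trigonometric polynomial of period $N$.

Fix $\nu$, and apply \eqref{eq:T} to $n^2\nu$ for $n\in\N$. The points that contribute are $n(\sqrt\nu,m_j)$, where $(\sqrt\nu,m_j)$ runs over a fixed finite subset of the planes $\Pi$. Hence, for $s\in\Q$, the number $nT_{n^2\nu}(s)$ is periodic in $n$. Restricting to $n\equiv1\pmod H$ for a suitable $H$, we get
\begin{equation*}
\sum_l\phi_l(x_0)\,T_\nu(\varrho_l')\,e(-\varrho_l'\nu n^2)=0 .
\end{equation*}
For $l\ne l'$ the number $(\varrho_l'-\varrho_{l'}')\nu$ is irrational. By Weyl's equidistribution theorem, the sequences $e(-\varrho_l'\nu n^2)$ are therefore orthogonal in mean. Thus $T_\nu(\varrho_l')=0$ for each $l$ with $C_l\ne0$.

Fix such an $l$ and let $x_0$ vary. The denominators $c_l'$ are unbounded, so $T_\nu$ has infinitely many zeros modulo $N$. Hence $T_\nu=0$, that is, $W_f(\sqrt\nu,m)=0$ for all $m$. The claim follows from Lemma \ref{lem:W}.
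\end{proof}

\section{Quantum modularity and real-quadratic fields}\label{sec:main}

For $Q(v)>0$, define $t(v)\in\R$ by $v=\pm\sqrt{Q(v)}\,(\cosh t(v),\sinh t(v))$. Then
\begin{equation}\label{eq:tv}
(p_t(v),m_t(v))=\pm\sqrt{Q(v)}\,\big(\cosh(t(v)-t),\sinh(t(v)-t)\big).
\end{equation}
If $L$ is anisotropic, we identify $(L\otimes\Q,Q)$ with $(K,\kappa N_{K/\Q})$ for a real-quadratic field $K$. A totally positive unit then acts by translating $t(v)$.

\begin{prop}\label{prop:average}
If $S_f=0$, then up to an additive constant $\vt_f$ is a linear combination of real-quadratic series.
\end{prop}

\begin{proof}
For $n>0$ and $s\in\R$, put
\begin{equation*}
a_n(s):=\frac12\sum_{\substack{v\in L'\\Q(v)=n}}f(v)\big(\sgn(t(v)-t_1-s)-\sgn(t(v)-t_2-s)\big).
\end{equation*}
Then $a_n(0)$ is the coefficient of $q^n$ in $\vt_f$. The even function $a_n(s)+a_n(-s)$ is a step function with locally finitely many jumps, and at each point it equals the mean of its one-sided limits. By \eqref{eq:tv}, its jump at $s>0$ is
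\begin{equation*}
\Bigg[\sum_{\substack{Q(v)=n\\t(v)=t+s}}f(v)-\sum_{\substack{Q(v)=n\\t(v)=t-s}}f(v)\Bigg]_{t=t_1}^{t=t_2}=4W_f\big(\sqrt n\cosh s,\sqrt n\sinh s\big).
\end{equation*}
This vanishes by Lemma \ref{lem:W}. So the function is constant, and
\begin{equation}\label{eq:avg}
a_n(0)=\lim_{X\to\infty}\frac1{2X}\int_{-X}^Xa_n(s)\,ds .
\end{equation}

We evaluate the right side separately for each entry of $f$. If $L$ is isotropic, then $Q$ is a product of rational linear forms. Only finitely many $v\in L'$ then have $Q(v)=n$, and the mean is zero. If $L$ is anisotropic, write $f$ as a combination of indicator functions of cosets of a fractional ideal. Let $E$ be an infinite cyclic group of totally positive units preserving these cosets, with a generator translating $t(v)$ by $\ell>0$. Then $a_n$ has period $\ell$, and its mean is
\begin{equation*}
\frac{t_2-t_1}\ell\sum_{v\in L'/E,\ Q(v)=n}f(v),
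\end{equation*}
the sum being over the $E$-orbits in the support of $f$. This is the coefficient of $q^n$ in a combination of series \eqref{eq:rq} that does not depend on $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The two forms of (2) are equivalent by Lemma \ref{lem:laplace}. Proposition \ref{prop:fp} gives the finite parts for rational walls.

\emph{Each of (1) and (5) implies (2).} The shadow splits, by Proposition \ref{prop:splits} in case (1) and by Lemma \ref{lem:W} in case (5). Write it as in \eqref{eq:split}, and suppose that it is nonzero. Formula \eqref{eq:depth} holds on $\cX$, by Corollary \ref{cor:split} and Theorem \ref{thm:depth}. Insert it into the first relation of Lemma \ref{lem:relations}, using $f|M_l=f$. We find that
\begin{equation*}
G_0\vt_f+\sum_{j\ge1}G_j\wt\theta_j\quad\text{is negligible on }I,\qquad\text{where}\quad G_0:=\sum_l\phi_l,\quad G_j:=\sum_l\phi_l\cP_{\eta_j,\varrho_l}.
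\end{equation*}
The second relation gives functions $G_0^*,G_j^*$ in the same way, involving a disjoint set of points $\varrho_l$.

If $G_0^*=0$, then Lemma \ref{lem:indep} gives $G_1^*=0$. If $G_0^*\ne0$, then we eliminate $\vt_f$ between the two relations, and Lemma \ref{lem:indep} gives $G_0^*G_1-G_0G_1^*=0$. These identities hold on $I$, and hence on $\H$. Either one is a nontrivial $\mathcal A$-linear relation among the $\cP_{\eta_1,\varrho_l}$, which contradicts Lemma \ref{lem:periods}.

\emph{(2) implies (3).} This is Proposition \ref{prop:average}.

\emph{(3) implies (4).} Given a series \eqref{eq:rq}, take $Q=\kappa N_{K/\Q}$ and a sufficiently small lattice $L\subset K$. Let $g$ be the even part of the indicator function of $\mu+\mathfrak m$. Choose $t_1$ so that the first wall is rational, and let $t_2:=t_1+\ell$, where a generator of $E$ translates $t(v)$ by $\ell$. Then both walls are rational, $\vt_g$ equals \eqref{eq:rq} up to an additive constant, and $g_{t_1}=g_{t_2}$, so that $S_g=0$.

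Consequently, (3) implies that $\vt_f-\vt_g$ is constant for some tuple $g$ with rational walls and $S_g=0$. We may assume $g\neq0$. Extend $g$ to a basis of the span of the $g|M$, and let $F$ be the vector of the corresponding theta functions. All of these have zero shadow by \eqref{eq:Smod}. Now (4) follows from Proposition \ref{prop:fp} and Theorem \ref{thm:depth} if $c\neq0$ (replace $M$ by $-M$ if necessary), and from \eqref{eq:weil} if $c=0$.

\emph{(4) implies (1) and (5).} Locally bounded functions are negligible, so this is immediate.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:example}]
Up to a factor of $2$ and an additive constant, the series is $\vt_f$ for $L=\Z^2$, $Q=An^2-Cj^2$, the indicator function $f$ of $L$, and the walls through $(1,\pm1)$. The symmetry $j\mapsto-j$ gives $f_{t_1}(p,m)=f_{t_2}(p,-m)$, so $W_f(p,m)=f_{t_2}(p,m)-f_{t_2}(p,-m)$. Thus $S_f=0$ if and only if the reflection fixing a wall preserves $\Z^2$. The reflection fixing a vector $u$ is
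\begin{equation}\label{eq:refl}
v\longmapsto\frac{B(v,u)}{Q(u)}\,u-v .
\end{equation}
For $u=(1,1)$ the coefficient is $\frac{2(An-Cj)}{A-C}$. It is always integral exactly when $A-C$ divides $2$.
\end{proof}

\section{The functions $L_1$--$L_{12}$}\label{sec:twelve}

Let $\Lambda:=\Z^2\cup(\Z^2+(\frac12,\frac12))$. By \cite[Lemmas 4.2, 5.2, 6.2]{BN}, which rest on the identities of \cite{LO}, we have
\begin{equation}\label{eq:L}
q^{-\delta_i}L_i(q)=\vt_f(\tau)+\frac{t_2-t_1}\pi f(0).
\end{equation}
Here $L=\Z^2$, the walls pass through $u_\pm:=(1,\pm1)$, and $f$ is the even part of the indicator function of $\mu+\Lambda$. The remaining data are as follows, with $j$ and $\delta_i$ listed in the order of the functions.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lllll}
\toprule
 & $Q(n_1,n_2)$ & $\mu$ & $j$ & $\delta_i$\\
\midrule
$L_1,\dots,L_4$ & $8n_1^2-4n_2^2$ & $(\frac{2j+1}{16},\frac18)$ & $3,1,0,2$ & $\frac{17}{32},-\frac7{32},\frac{33}{32},\frac9{32}$\\
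$L_5,\dots,L_8$ & $6n_1^2-2n_2^2$ & $(\frac j6,0)$ & $0,3,1,2$ & $1,\frac12,-\frac16,\frac13$\\
$L_9,\dots,L_{12}$ & $6n_1^2-4n_2^2$ & $(\frac j6,\frac18)$ & $3,0,1,2$ & $\frac9{16},\frac{17}{16},-\frac5{48},\frac{19}{48}$\\
\bottomrule
\end{tabular}
\end{center}

\begin{proof}[Proof of Theorem \ref{thm:twelve}]
In the three families, $B(v,u_\pm)/Q(u_\pm)$ at $v=(n_1,n_2)$ equals $4n_1\mp2n_2$, $3n_1\mp n_2$, and $6n_1\mp4n_2$. These numbers lie in $\frac12\Z$ for $v\in\mu+\Lambda$, and $\frac12u_\pm\in\Lambda$. So both reflections \eqref{eq:refl} exchange $\mu+\Lambda$ and $-\mu+\Lambda$, and they preserve $f$. Hence $W_f=0$, which recovers the cancellation found in \cite{BN}, and Theorem \ref{thm:main} applies. The three transformation laws are proved on $\H$ in \cite[Sections 4.3, 5.3, 6.3]{BN}. By Proposition \ref{prop:fp} and \eqref{eq:nomix}, they pass to the finite parts at every $x\in\Q\setminus\{-\frac dc\}$.

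Let $\zeta=e(x)$ with $x=\frac hn$ in lowest terms. By Proposition \ref{prop:fp}, the radial limit is finite if and only if $e(xQ)$ has mean zero on $\mu+\Lambda$. In that case \eqref{eq:fpformula} and \eqref{eq:L} show that the limit lies in $\Q(\zeta)$, because $Q(v)+\delta_i\in\Z$ on $\mu+\Lambda$.

To compute the mean, write $v=\mu+\frac12(s-\kappa s')u_++\frac12s'u_-$ with $s,s'\in\Z$, where $\kappa=3,2,5$ in the three families. Then $Q(v)-Q(\mu)$ equals, respectively,
\begin{gather*}
\left(s^2+js\right)-\left(8s'^2+(2j-1)s'\right),\qquad
\left(s^2+js\right)-\left(3s'^2+js'\right),\\
\tfrac12\left(s^2+(2j-1)s\right)-\left(12s'^2+(4j-3)s'\right).
\end{gather*}
So the mean is a product of two Gauss sums. Recall that, with $D:=\gcd(A,n)$, the sum $\sum_{s\bmod n}e(\frac hn(As^2+Cs))$ is nonzero if and only if $D\mid C$ and either $\frac nD$ is odd or $\frac n{2D}\equiv\frac CD\pmod2$. The mean is therefore nonzero exactly under the following conditions:
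\begin{itemize}
\item in the first family, $n$ is odd;
\item in the second family, $\gcd(3,n)\mid j$, and either $n$ is odd or $\frac n2\equiv j\pmod2$;
\item in the third family, $n$ is odd and $\gcd(3,n)\mid j$.
\end{itemize}
In the third family the sum over $s'$ forces $n$ to be odd, and then the substitution $s\mapsto2s$ shows that the sum over $s$ is nonzero. Inserting the values of $j$ gives the table in the theorem.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ADH} G. Andrews, F. Dyson, and D. Hickerson, \emph{Partitions and indefinite quadratic forms}, Invent. Math. \textbf{91} (1988), 391--407.
\bibitem{BCN} K. Bringmann, W. Craig, and C. Nazaroglu, \emph{Precision asymptotics for partitions featuring false-indefinite theta functions}, arXiv:2409.17818.
\bibitem{BKM} K. Bringmann, J. Kaszian, and A. Milas, \emph{Higher depth quantum modular forms, multiple Eichler integrals, and $\mathfrak{sl}_3$ false theta functions}, arXiv:1704.06891.
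\bibitem{BKMN} K. Bringmann, J. Kaszian, A. Milas, and C. Nazaroglu, \emph{Integral representations of rank two false theta functions and their modularity properties}, arXiv:2101.02902.
\bibitem{BLR} K. Bringmann, J. Lovejoy, and L. Rolen, \emph{On some special families of $q$-hypergeometric Maass forms}, arXiv:1603.01783.
\bibitem{BN} K. Bringmann and C. Nazaroglu, \emph{Quantum modular forms from real-quadratic double sums}, arXiv:2205.02643.
\bibitem{Co} H. Cohen, \emph{$q$-identities for Maass waveforms}, Invent. Math. \textbf{91} (1988), 409--422.
\bibitem{Ha} G. H. Hardy, \emph{On the expression of a number as the sum of two squares}, Quart. J. Math. \textbf{46} (1915), 263--283.
\bibitem{LZ} J. Lewis and D. Zagier, \emph{Period functions for Maass wave forms. I}, Ann. of Math. \textbf{153} (2001), 191--258.
\bibitem{LNR} Y. Li, H. Ngo, and R. Rhoades, \emph{Renormalization and quantum modular forms, part I: Maass wave forms}, arXiv:1311.3043.
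\bibitem{LR} Y. Li and C. Roehrig, \emph{Mock Maass forms revisited}, arXiv:2304.10797.
\bibitem{LO} J. Lovejoy and R. Osburn, \emph{Real quadratic double sums}, Indag. Math. \textbf{26} (2015), 697--712.
\bibitem{Ma} H. Maass, \emph{\"Uber eine neue Art von nichtanalytischen automorphen Funktionen und die Bestimmung Dirichletscher Reihen durch Funktionalgleichungen}, Math. Ann. \textbf{121} (1949), 141--183.
\bibitem{Mu} Y. Murakami, \emph{A framework for proving quantum modularity: Application to Witten's asymptotic expansion conjecture}, arXiv:2508.21710.
\bibitem{Po} A. Polishchuk, \emph{A new look at Hecke's indefinite theta series}, arXiv:math/0012005.
\bibitem{Sh} G. Shimura, \emph{On modular forms of half integral weight}, Ann. of Math. \textbf{97} (1973), 440--481.
\bibitem{Sn} T. Shintani, \emph{On evaluation of zeta functions of totally real algebraic number fields at non-positive integers}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{23} (1976), 393--417.
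\bibitem{Za} D. Zagier, \emph{Quantum modular forms}, in: Quanta of Maths, Clay Math. Proc. \textbf{11} (2010), 659--675.
\bibitem{Zw} S. Zwegers, \emph{Mock Maass theta functions}, Q. J. Math. \textbf{63} (2012), 753--770.
\end{thebibliography}

\end{document}
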